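# Co-propagating Bose–Einstein condensates and laser light: a proof of jet emission from single-humped beams at rest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a condensate beam propagating together with a red-detuned laser show that two bell-shaped beams can eject a symmetric pair of mutually localized structures. We prove that such emission occurs in the full model, with atomic repulsion and local-field terms, when the atomic wave number is large compared with the optical one. Explicit real, even, single-humped inputs produce two atom–light jets that leave at a nonzero angle and never disperse. The conclusion holds at all later distances and survives small even perturbations of the input.

## I. Introduction

A far-detuned laser acts on a condensate as a potential, and the condensate acts on the laser as a refractive medium. For red detuning each attracts the other, so the two can guide one another although the atoms repel [1,2]. Kim, Cattani, Anderson and Lisak [3] found numerically that a Gaussian atom beam inside a flat-topped laser beam can also throw out two solitary-like "jets". The effect was later interpreted, perturbatively, through the tail interaction of double-humped states [4]. Related break-up has been simulated for vortex beams, where the input carries angular momentum [5]. All these studies concern finite distances or rely on approximations. Rigorous constructions of separating waves in coupled Schrödinger systems, such as [6], prescribe the outgoing state rather than the input.

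The optical analogy does not explain the effect. For equal wave numbers and low density, proportional atom and light fields obey the focusing cubic Schrödinger equation. For that equation Klaus and Shaw [7] proved that a real single-humped input has only imaginary Zakharov–Shabat eigenvalues, so none of its solitons moves sideways.

Here we prove that emission from such inputs does occur in the coupled system. We know of no earlier proof. The mechanism has three steps.

1. A narrow core of the laser, with amplitude proportional to $|x|^{-1/2}$, diffracts at once. It imprints a conical phase that cuts the atom beam in two.
2. Each half captures light from a broad, weak part of the laser.
3. An almost monotone energy prevents the two structures from ever dissolving.

We use phase imprinting [8], the pseudo-conformal law [9], convex functions of $x/t$ as in many-body scattering [10], and sup-convolution [11]. Almost monotone localized quantities were applied to Schrödinger solitons in [12], under a flatness condition that excludes cubic attraction. Lemma 8 supplies the substitute needed here.

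Section II states the result, and Secs. III–V treat the three steps.

## II. Model and set up of the problem

For red detuning the equations of [3] are

$$
i\mu\psi_z=-\tfrac12\psi_{xx}+\tfrac\beta2|\psi|^2\psi-\frac{|a|^2\psi}{2(1-|\psi|^2)^2},\qquad
ia_z=-\tfrac12a_{xx}-\frac{3|\psi|^2a}{2(1-|\psi|^2)}. \tag{1}
$$

Here $\mu=k_a/k_L$, and $\beta\ge0$ measures the atomic repulsion. For $\lambda>0$ put

$$
\psi=\sqrt{2/3}\,\lambda\,u(\lambda^2z,\lambda x),\qquad a=\sqrt2\,\mu\lambda\,A(\lambda^2z,\lambda x),
$$

and call the new variables $(t,x)$. With $h=1/\mu$, $b=\beta/3$, $\kappa=2\lambda^2/3$ and $n=|u|^2$,

$$
ihu_t=-\tfrac{h^2}2u_{xx}+h^2bnu-\frac{|A|^2u}{(1-\kappa n)^2},\qquad
iA_t=-\tfrac12A_{xx}-\frac{nA}{1-\kappa n}. \tag{2}
$$

Given $v>0$, set $\Lambda=\ln\mu$, $\eta=\Lambda^{-10}$, $\delta=\eta^2$, $W=h/\delta$ and $\varepsilon=1/(8+8v)$. The input is

$$
u_0=(4/\pi)^{1/4}W^{-1/2}e^{-x^2/2W^2},\qquad A_0=B_0+\sqrt\eta\,g_0, \tag{3}
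$$

$$
B_0=\frac{2^{3/4}\sqrt{v/\pi}}{\Gamma(1/4)}\int_{\delta^4W}^{\delta^{-4}W}s^{-3/2}e^{-x^2/2s^2}ds,\qquad g_0=\frac{e^{-x^2/2\varepsilon^2}}{\sqrt{2\pi}\,\varepsilon}.
$$

Both fields are smooth, positive, even and strictly decreasing in $|x|$. They carry no transverse current, and $\int u_0^2=2$. Let $\Sigma$ be the space with norm $\|f\|_{H^1}+\|xf\|$, where $\|\cdot\|$ is the $L^2$ norm.

**Theorem.** *Let $\beta\ge0$ and $0<\theta\le1/2$. There are $v,\mu_0>0$ such that the following holds for every $\mu\ge\mu_0$ and all sufficiently small $\lambda>0$. The input (3), and every even input close enough to it in $\Sigma$, gives a solution of (1) on $0\le z<\infty$ with $|\psi|^2\le1/2$. Consider the two cones*

$$
\big||x|-\lambda vz\big|<\theta\lambda vz .
$$

*There are $z_0,c>0$ such that:*

*(a) at $z=z_0$ the cones contain at least a fraction $1-\theta$ of the atoms;*

*(b) for every $z\ge z_0$ one has $\int|\psi|^2|a|^2dx\ge c$, and at least a fraction $1-\theta$ of this integral comes from the cones;*

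*(c) for every $z\ge z_0$, each cone contains an $x$-interval of length $c$ on which both $|\psi|\ge c$ and $|a|\ge c$.*

### Conventions

We choose first $v$, then a large $T$, then $h$, and last $\kappa$ and the size of the perturbation. Until Sec. V C we take $\kappa=0$ and the exact input (3), except in statements that explicitly involve $\kappa$.

Constants in $\lesssim$ may depend on $\beta,\theta,v$. In Sec. III and Lemma 6 they may also depend on $T$. The sign $\lessapprox$ allows an extra power of $\Lambda$, and $o(1)$ refers to $h\to0$ at fixed $T$.

Write $\xi=x/t$. Define $Du=(h\partial_x-i\xi)u$ for the atoms, $DA=(\partial_x-i\xi)A$ for the light, and $J=itD$. The operator $J$ commutes with the corresponding free evolution and equals $x$ at $t=0$. Put

$$
K=\tfrac12\|Du\|^2+\tfrac12\|DA\|^2,\quad R=\tfrac12h^2b\!\int\! n^2,\quad V=\int\frac{n|A|^2}{1-\kappa n},
$$

$$
y=\|Ju\|,\qquad \Delta(\xi)=\min\big(1,\big||\xi|-v\big|\big).
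$$

### Balance laws

The two $L^2$ norms are conserved, and so is $H=\frac12\|hu_x\|^2+\frac12\|A_x\|^2+R-V$. While $\kappa n\le1/2$ we have $V\le2\|u\|^2\|A\|\|A_x\|$, and therefore

$$
\|A\|\lessapprox1,\qquad \|hu_x\|+\|A_x\|+\|u\|_\infty\lessapprox h^{-1}. \tag{4}
$$

The nonlinearity is smooth for $\kappa n<1$, so the usual contraction argument applies in $\Sigma$. By (4), for $\kappa\le h^3$ and inputs near (3), solutions are global and keep $\kappa n\le1/2$. On bounded intervals they depend continuously on $\kappa$ and on the input.

With $\rho=n+|A|^2$ and $p=\operatorname{Im}(h\bar uu_x+\bar AA_x)$, Eq. (2) gives

$$
\rho_t+p_x=0,\qquad p_t+\partial_x\Big[h^2|u_x|^2+|A_x|^2-\tfrac14(h^2n+|A|^2)_{xx}+\Pi\Big]=0, \tag{5}
$$

where $\Pi=\frac12h^2bn^2-n|A|^2/(1-\kappa n)^2$. For a function $\Phi(\xi)$ define

$$
I_\Phi=\frac d{dt}\,t\!\int\Phi\rho\,dx=\int\big[\Phi\rho+\Phi'(p-\xi\rho)\big]dx .
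$$

Then

$$
\dot I_\Phi=\frac1t\int\Phi''\big(|Du|^2+|DA|^2+\Pi\big)-\frac1{4t^3}\int\Phi''''\big(h^2n+|A|^2\big). \tag{6}
$$

Our Lyapunov functionals are

$$
\mathcal L_G=H-I_{\xi^2/2+G}=K+R-V-I_G .
$$

For $G\le0$, completing the square gives

$$
\mathcal L_G\ge\int\big(|G|-\tfrac12G'^2\big)\rho\,dx-V. \tag{7}
$$

For $\kappa=0$, Eq. (6) with $\Phi=\xi^2/2$ is the pseudo-conformal law for $E=t^2\mathcal L_0$:

$$
\dot E=t(R-V),\qquad \frac d{dt}\frac Et=-K,\qquad E(0)=\tfrac12\|xu_0\|^2+\tfrac12\|xA_0\|^2. \tag{8}
$$

Since $\|u\|_\infty^2\lesssim y/(ht)$, we have $tR\lesssim hy$. Finally, the continuity equation of each field gives, for Lipschitz $w$,

$$
\Big|\frac d{dt}\|w(\xi)u\|\Big|\le\operatorname{Lip}(w)\frac{\|Du\|}t, \tag{9}
$$

and the same inequality for $A$.

## III. Initial evolution

Let $B$ and $g$ be the free optical evolutions of $B_0$ and $g_0$, and let $A_f=B+\sqrt\eta\,g$. We first compute the phase that the core imprints on motionless atoms.

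**Lemma 1.** *The function $\Theta(x)=\int_0^\infty(|B(t,x)|^2-|B(t,0)|^2)dt$ satisfies*

$$
|\Theta'|\lesssim1,\qquad \big\|u_0(e^{i\Theta/h}-e^{-iv|x|/h})\big\|\lesssim\delta .
$$

*Proof.* For $k>0$ the Fourier transform satisfies $\hat B_0(k)^2=2vf(k)/k$, where

$$
f(k)=\big[F(\delta^{-4}Wk)-F(\delta^4Wk)\big]^2
$$

and $F$ is the distribution function of the probability density proportional to $s^{-1/2}e^{-s^2/2}$ on $s>0$. Also

$$
B(t,x)=\frac1\pi\int_0^\infty\hat B_0(k)\cos(kx)\,e^{-ik^2t/2}dk .
$$

For fixed $x$, the functions $B(t,x)\pm B(t,0)$ have integrable spectra in the frequency $k^2/2$, and the difference is $O(|t|^{-3/2})$. So Parseval's formula applies to their product. Since $|B|$ is even in $t$, it gives

$$
\Theta(x)=-\frac{2v}\pi\int_0^\infty f(k)\frac{\sin^2kx}{k^2}dk .
$$

For $f=1$ this equals $-v|x|$. As $0\le1-f\lesssim\delta^2[(Wk)^{1/2}+(Wk)^{-1/2}]$,

$$
\big|\Theta+v|x|\big|\lesssim\delta h\big(|x/W|^{1/2}+|x/W|^{3/2}\big),
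$$

which proves the second claim. The first follows by integrating $\int f(k)k^{-1}\sin(2kx)\,dk$ by parts, because $f$ has total variation at most 4 and the sine integral is bounded. ∎

From now on in this section, $t\le T$. The dispersive estimate and the explicit Gaussian $g$ give, for $k=0,1,2$,

$$
|J^kB|\lessapprox\frac{h^{1/2+k}}{\sqrt{t+h^2}},\qquad|\partial_x^kB|\lessapprox\frac{h^{1/2-k}}{\sqrt{t+h^2}}, \tag{10}
$$

$$
|g|+|g_x|+|Jg|\lesssim1,\qquad |J^2g|\lesssim t+\min(x^2,1).
$$

Let $r=A-A_f$ and $q=|A|^2-|A_f|^2$. Since $\int n=2$, Duhamel's formula gives

$$
\|r(t)\|_\infty\le2\int_0^t\big(2\pi(t-s)\big)^{-1/2}\|A(s)\|_\infty\,ds .
$$

Iterating this inequality yields

$$
|r|\lesssim\Lambda^Ch^{1/2}+\sqrt{\eta t},\qquad |q|\lesssim\eta\sqrt t+\Lambda^C\big(h^{1/2}+ht^{-1/2}\big). \tag{11}
$$

It also yields, with an absolute constant $C_0$,

$$
\|A(t)\|_\infty\le C_0\|A_0\|_{L^1}t^{-1/2}e^{C_0t},\qquad\|A_0\|_{L^1}=\sqrt\eta\,(1+o(1)). \tag{12}
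$$

**Lemma 2.** *With $\ell(t)=\|\min(|x|,1)u(t)\|$,*

$$
y(t)^2\lesssim\eta t^{5/2}+\Lambda^C(h^2+ht+h^{1/2}t^2)+\int_0^t\ell(s)^2\big(\Lambda^Ch^{1/2}+\eta\sqrt s\big)ds. \tag{13}
$$

*In particular $y\lessapprox h+\sqrt t$.*

*Proof.* Insert $JA=JA_f+Jr$ into the integrated form of (8). Use $\|JA_f\|=\|xA_0\|$ and the identities

$$
\frac d{dt}\operatorname{Re}\langle JA_f,Jr\rangle=-\int n\operatorname{Im}\big(\overline{J^2A_f}\,A\big),
$$

$$
(\partial_t+\xi\partial_x)(t^2|A_f|^2)=t|A_f|^2-\operatorname{Im}\big(\overline{J^2A_f}\,A_f\big).
$$

With the continuity equation for $n$, the result is

$$
\begin{aligned}
\tfrac12y^2+\tfrac12\|Jr\|^2+t^2R={}&\tfrac12\|xu_0\|^2+\int_0^t\! sR\,ds+\int_0^t\!\!\int s^2\operatorname{Im}(\bar uDu)\,\partial_x|A_f|^2\\
&+t^2\!\int nq-\int_0^t\!\!\int n\Big[sq-\operatorname{Im}\big(\overline{J^2A_f}\,r\big)\Big].
\end{aligned}
$$

By (10), $s\big|\partial_x|A_f|^2\big|\lesssim\eta s+\Lambda^Ch^{1/2}s^{-1/2}$. So the second and third terms on the right are at most

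$$
C\big(ht+\eta t^2+\Lambda^Ch^{1/2}t^{1/2}\big)\sup_{s\le t}y(s).
$$

Bound the other terms by (10) and (11), take the supremum in time, and apply Young's inequality. This proves (13). The last claim follows from $\ell^2\le2$. ∎

Set $t_0=h^{3/2}$ and $t_1=h^{5/6}$.

**Lemma 3.** *For $t_0\le t\le t_1$ and a suitable real $\vartheta(t)$,*

$$
\|u-\tilde u\|\lessapprox h^{1/4},\qquad \tilde u=e^{i\vartheta(t)}e^{i(t-t_0)h\partial_x^2/2}\big(u_0e^{i\Theta/h}\big).
$$

*Moreover $\|x\tilde u\|\lesssim W+t$.*

*Proof.* The moment bound follows from $|\Theta'|\lesssim1$.

The atoms obey a linear equation with a real potential. Hence the $L^2$ error of an approximation grows by at most the time integral of the norm of its residual. By (4) and Lemma 2,

$$
h\|u\|_\infty^2\lessapprox\min(h^{-1},\,h/t+t^{-1/2}).
$$

Together with (11), this shows that the repulsion and $q$ contribute

$$
\int_0^{t_1}\big(hb\|u\|_\infty^2+h^{-1}\|q\|_\infty\big)dt\lessapprox h^{1/4}.
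$$

On $[0,t_0]$ use the approximation $u_0e^{iS/h}$ with $S=\int_0^t|B|^2ds$. By (10), $|S_x|\lessapprox1$ and $|S_{xx}|\lessapprox1/h$, so the kinetic residual contributes $\lessapprox t_0/h=h^{1/2}$. The potential $|A_f|^2-|B|^2$ is $\lessapprox1+(h/t)^{1/2}$ in modulus and contributes $\lessapprox h^{1/4}$. Since $\big|\partial_x|B|^2\big|\le2|B||JB|/t\lessapprox h^2/t^2$, replacing $S(t_0,x)-S(t_0,0)$ by $\Theta$ costs $\lessapprox h^2/t_0=h^{1/2}$.

On $[t_0,t_1]$ take $\dot\vartheta=|A_f(t,0)|^2/h$. The free propagator gives

$$
|B(t,x)-B(t,0)|\lessapprox h^{1/2}t^{-1/2}|x|\,(t^{-1/2}+h/t).
$$

Hence $\big||A_f(t,x)|^2-|A_f(t,0)|^2\big|\lessapprox|x|h^{1/2}/t$ on this interval. The corresponding residual contributes

$$
\lessapprox h^{-1/2}\int_{t_0}^{t_1}\frac{W+t}{t}\,dt\lessapprox h^{1/3}.\qquad∎
$$

**Lemma 4.** *For $t_1\le t\le T$, let $Z(t)=\int_{t_1}^ty(s)s^{-2}ds$. Then*

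$$
y\lesssim\sqrt\eta\,t^{5/4}+\Lambda^Ch^{1/4}t^{3/4},\qquad Z\lesssim\sqrt\eta,\qquad\|\Delta u\|\lesssim\eta+Z. \tag{14}
$$

*In particular $n(t)\to\delta_{vt}+\delta_{-vt}$ weakly as $h\to0$, for each $t>0$, where $\delta_x$ is the unit mass at $x$.*

*Proof.* Assume $Z\le1$ up to time $t$. For $s\in[t_1,t]$, apply (9) on $[t_1,s]$ with the fixed weight $\min(|\xi|,1/s)$. With Lemma 3 this gives $\ell(s)\lesssim s+\Lambda^Ch^{1/4}$. Lemma 3 gives the same bound on $[t_0,t_1]$, and the interval $[0,t_0]$ contributes $\lessapprox h^2$ to (13).

Since $t\ge h$, Eq. (13) now yields the bound on $y$. It follows that $Z\lesssim\sqrt\eta+\Lambda^Ch^{1/24}$, and the assumption is recovered by continuity.

Next cut $u_0$ off linearly over a length $\delta W$ on each side of the origin. This writes $u_0e^{-iv|x|/h}$ as $u_++u_-$, up to an error $O(\delta^{1/2})$ in $L^2$, with

$$
\|xu_\pm\|\lesssim W,\qquad\|(h\partial_x\mp iv)u_\pm\|\lesssim\delta^{1/2}.
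$$

After free propagation for a time $\tau$, the norm of $u_\pm$ with weight $x\mp v\tau$ is $\lesssim W+\tau\delta^{1/2}$. Lemmas 1 and 3 therefore give $\|\Delta u(t_1)\|\lesssim\delta^{1/2}=\eta$. The last bound in (14) follows from (9). The weak limit follows because $n$ is even. ∎

## IV. Structure formation

Each half of the atom beam now acts on the light as a moving point well. The binding energy will be of order $\eta$, so the atomic velocity spread must be shown to be $o(\sqrt\eta)$. We begin with bounds that do not depend on $T$.

**Lemma 5.** *For all $t\ge1$,*

$$
\mathcal L_0\lesssim\eta/t,\qquad K+\|A\|_\infty^2+\sup_\sigma\int_{|\xi-\sigma|\le1}|A|^2dx\lesssim\eta\ln(et),\qquad\|\Delta u\|^2\lesssim\eta\ln^3(et).
$$

*Proof.* Section III with $T=1$ gives $E(1)\lesssim\eta$ and $\|A(1)\|_\infty+\|\Delta u(1)\|\lesssim\sqrt\eta$. As $E/t$ decreases, $\mathcal L_0\lesssim\eta/t$. Hence $K\lesssim\eta+\|A\|_\infty^2$.

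For $\Omega\ge1$ let

$$
P(t)=\sup_\sigma\big\|(1-|\xi-\sigma|/\Omega)_+A\big\| .
$$

The localized Sobolev inequality gives $\|A\|_\infty^2\lesssim P\sqrt K+P^2$. Therefore $K+\|A\|_\infty^2\lesssim\eta+P^2$, uniformly in $\Omega$. By (9),

$$
P(t)\le P(1)+\frac C\Omega\int_1^t\big(\sqrt\eta+P\big)\frac{ds}s,\qquad P(1)\lesssim\sqrt{\eta\Omega}.
$$

So $P(t)\lesssim\sqrt{\eta\Omega}\,t^{C/\Omega}$. For a given $t$ choose $\Omega=2\ln(et)$. The bound on $\Delta u$ then follows from (9). ∎

**Lemma 6.** *Along a subsequence of any sequence $h\to0$, the field $A/\sqrt\eta$ converges locally uniformly on $(0,T]\times\mathbb R$ to a bounded even solution of*

$$
i\partial_tA_*=-\tfrac12\partial_x^2A_*-(\delta_{vt}+\delta_{-vt})A_*,\qquad A_*(0)=g_0. \tag{15}
$$

*Along this subsequence $\|\Delta u(T)\|=o(\sqrt\eta)$, and*

$$
\frac{\mathcal L_0(T)}\eta\longrightarrow\frac1{T^2}\Big(\tfrac12\|xg_0\|^2-2\int_0^Tt|A_*(t,vt)|^2dt\Big). \tag{16}
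$$

*Proof.* We have $E(0)/\eta\to\frac12\|xg_0\|^2$ and $\int_0^TsR\,ds=o(\eta)$. By (8), (10) and (11), $\|JA\|\lesssim\sqrt\eta$. So, away from $t=0$, the field $A/\sqrt\eta$ is bounded in $L^\infty$ and locally in $H^1$, with time derivative locally bounded in $H^{-1}$. This gives compactness.

Lemma 4 gives the equation in (15), and (11) gives $|A_*-g|\lesssim\sqrt t$. Dominated convergence in (8) gives (16).

Also $\|A_*(t)\|\le\|g_0\|$. To see this, split $A$ into the two solutions of its linear equation with inputs $\sqrt\eta\,g_0$ and $B_0$. The first has conserved norm. The second is $\lessapprox(h/t)^{1/2}$, as in (12).

We next show that (15) loses no energy. Write $A_*=t^{-1/2}e^{ix^2/2t}\phi(t,\xi)$. Then $\phi$ is bounded in $H^1$ and

$$
it^2\phi_t=\mathcal H\phi,\qquad\mathcal H=-\tfrac12\partial_\xi^2-t(\delta_v+\delta_{-v}).
$$

Choose a constant $c$ with $\mathcal H+c\ge1$ on $[0,T]$, and let $\phi_s=[1+s(\mathcal H+c)]^{-1}\phi$ for $s>0$. The equation gives

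$$
\frac d{dt}\langle\phi,(\mathcal H+c)\phi_s\rangle=\langle\phi_s,\dot{\mathcal H}\phi_s\rangle .
$$

As $s\to0$, $\phi_s\to\phi$ boundedly in $H^1$. Hence

$$
\mathcal S=\tfrac12\|JA_*\|^2-2t^2|A_*(t,vt)|^2+2\int_0^ts|A_*(s,vs)|^2ds
$$

is constant. As $t\to0$, $JA_*$ tends weakly to $xg_0$, so $\mathcal S\ge\frac12\|xg_0\|^2$.

Now (8) and weak lower semicontinuity of $\|JA\|$ give, for each fixed $t>0$,

$$
\limsup_{h\to0}\frac{y(t)^2}{2\eta}\le\tfrac12\|xg_0\|^2-\mathcal S\le0 .
$$

The first bound in (14) allows dominated convergence, so $Z(T)=o(\sqrt\eta)$. The last bound in (14) finishes the proof. ∎

Fix a smooth, compactly supported $\gamma\ge0$ with $\gamma''\le1$ and $\gamma(s)=s^2/2$ for $|s|\le1$. For example, join $s^2/2$ to a convex tail by a concave cap. Such a function satisfies $\gamma'^2\le2\gamma$. For large $T$ define

$$
G(\xi)=-T^{-1}\gamma\big(\sqrt T\,(|\xi|-v)\big). \tag{17}
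$$

Then $\xi^2/2+G$ is convex, and it is affine where $\big||\xi|-v\big|\le T^{-1/2}$.

**Lemma 7.** *If $v$ exceeds an absolute constant, $T$ is large and $h$ is small, then $\mathcal L_G(T)\le-\eta/2$.*

*Proof.* It suffices to argue along the subsequences of Lemma 6. The bound mode of the right-moving well is

$$
\varphi=\exp\big(-|x-vt|+ivx-i(v^2-1)t/2\big).
$$

Let $\alpha(t)=\int A_*\bar\varphi\,dx$. Only the other well changes $\alpha$, so (12) gives

$$
|\dot\alpha|\le C_0t^{-1/2}e^{(C_0-2v)t}.
$$

Also $|\alpha(0)-1|\le(1+v)\varepsilon=1/8$. For large $v$ we obtain $|\alpha-1|\le1/4$ throughout.

Now test (15) with $|x-vt|\varphi$. This function vanishes at the right-moving well and obeys

$$
(i\partial_t+\tfrac12\partial_x^2)(|x-vt|\varphi)=(\delta_{vt}-1)\varphi .
$$

For $\alpha_1=\int A_*|x-vt|\bar\varphi\,dx$ it follows that

$$
-i\dot\alpha_1=A_*(t,vt)e^{-i(v^2+1)t/2}-\alpha+O\big(\|A_*\|_\infty\,vt\,e^{-2vt}\big).
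$$

By Lemma 5, and by (11) for $t\le1$, we have $|\alpha_1|\lesssim\|A_*\|_\infty\lesssim\sqrt{\ln T}$. Multiplying by $t$ and integrating gives

$$
\Big|\int_0^TtA_*(t,vt)e^{-i(v^2+1)t/2}dt\Big|\ge\tfrac38T^2-O\big(T\sqrt{\ln T}\big).
$$

The Cauchy–Schwarz inequality and (16) yield

$$
\lim\mathcal L_0(T)/\eta\le-\tfrac9{16}+O\big(T^{-1}\sqrt{\ln T}\big).
$$

It remains to estimate $I_G(T)$. Since $|G|+G'^2\lesssim\Delta^2$, the atoms contribute $\lesssim\|\Delta u\|^2+\|\Delta u\|\sqrt K=o(\eta)$. Since $|G|+G'^2\lesssim1/T$, Lemma 5 bounds the contribution of the light by $C\eta T^{-1/2}\ln T$. As $9/16>1/2$, the claim follows. ∎

## V. Structure emission

By (7), negative $\mathcal L_G$ forces the atoms and the light to overlap. We must show that it stays negative and that the overlap stays in the cones.

### A. Intermediate distances

Apply (6) with $\Phi=\xi^2/2+G$. The number of atoms in the support of $\Phi''$ is at most $T\|\Delta u\|^2$, and $|\Phi''''|\lesssim T$. Lemma 5 then gives, for $t\ge T$,

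$$
\dot{\mathcal L}_G\lesssim\frac{T\eta^2\ln^4(et)}t+\frac{T\big(h^2+\eta\ln(et)\big)}{t^3}.
$$

Let $T_1$ be any fixed positive power of $1/h$. The increase on $[T,T_1]$ is

$$
\lesssim T\eta^2\Lambda^5+h^2+\eta T^{-1}\ln T .
$$

Because $\eta=\Lambda^{-10}$, we may fix $T$ large and then take $h$ small to obtain

$$
\mathcal L_G(T_1)\le-2\eta/5. \tag{18}
$$

### B. Arbitrarily large distances

The first error term above is not integrable at infinity. We avoid it by evaluating the momentum flux only along rays where the density is small.

**Lemma 8.** *Consider a solution of (2) with $h\le1$ and $\kappa n\le1/2$. Suppose that $b$, $\int(1+\xi^2)\rho\,dx$, $\|hu_x\|$, $\|A_x\|$ and $\|u\|_\infty$ are at most $M\ge2$ for $t\ge1$. If $\Phi$ is smooth, $0\le\Phi''\le M$ and $|\Phi''''|\le M$, then*

$$
I_\Phi(t')\ge I_\Phi(t)-M^{C_1}t^{-1/12}\qquad(t'\ge t\ge1),
$$

*where $C_1$ is an absolute constant.*

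*Proof.* Work on $S\le t\le4S$ with $S\ge1$, and put $L=S^{1/2}$, $Q=MS^{1/6}$ and $m=\int\rho$. Let $\zeta=L^{-1/2}\zeta_1(x/L)$, where $\zeta_1$ is smooth, even, supported in $[-1,1]$ and has $\|\zeta_1\|=1$. Define

$$
\omega=\tfrac12|x|*\zeta^2,\qquad w(t,\nu)=\int\omega(x-\nu t)\rho\,dx,\qquad m_\nu=\int_{|x-\nu t|\le L}\rho\,dx .
$$

With $\zeta$ centred at $\nu t$, Eq. (5) and $\Pi\ge-4n|A|^2$ give

$$
w_{tt}\ge\big\|\zeta\,\partial_x|A|\big\|^2-4\int\zeta^2n|A|^2-Cm_\nu L^{-3}.
$$

Use $\int\zeta^2n|A|^2\le m_\nu\|\zeta A\|_\infty^2$, then the inequality $\|f\|_\infty^2\le\|f\|\|f_x\|$ with $f=\zeta|A|$, and then Young's inequality. The result is

$$
w_{tt}\ge-C\big(m_\nu^3L^{-1}+m_\nu L^{-3}\big). \tag{19}
$$

*Choice of the ray.* For $\sigma\in\mathbb R$ let

$$
Y_\sigma(t)=\max_\nu\big[w(t,\nu)-\tfrac12Qt(\nu-\sigma)^2\big].
$$

Since $|w_\nu|\le mt/2$, a maximizer satisfies $|\nu-\sigma|\le1$. Chebyshev's inequality then gives $m_\nu\le M^C/(1+\sigma^2)$.

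The centred second difference of $w$ in $\nu$, with step $3L/t$, is at least $Lm_\nu$. That of the penalty is $9QL^2/t$. So at a maximizer we also have $m_\nu\le9QL/t$. Inserting both bounds into (19),

$$
w_{tt}>-e_\sigma,\qquad e_\sigma=\frac{M^CS^{-7/6}}{1+\sigma^2}.
$$

For fixed $\nu$ the penalty is linear in $t$. Thus, at every $t$, the function $Y_\sigma+\frac12e_\sigma(t-S)^2$ is touched from below by a $C^2$ function with positive second derivative. After subtraction of any affine function it therefore has no interior maximum, which means that it is convex.

*Removal of the regularization.* Let $m_\pm=\int\big(\frac12\pm\omega'(x-\sigma t)\big)\rho\,dx$ be the smoothed masses on the two sides of $\sigma t$. The Lipschitz bound on $w$ and its convexity in $\nu$ give

$$
-\frac{tm_+m_-}{2Q}\le Y_\sigma-w(t,\sigma)-\frac{tm^2}{8Q}\le0 .
$$

Also

$$
0\le w(t,\sigma)-\tfrac12\int|x-\sigma t|\rho\,dx\le Lm_\sigma .
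$$

Both $m_+m_-$ and $m_\sigma$ are at most $M^C/(1+\sigma^2)$, and $\int x\rho\,dx$ is affine in $t$. Consequently

$$
\int\big[\operatorname{sgn}(\sigma)(x-\sigma t)\big]_+\rho\,dx
$$

lies within $M^CS^{5/6}/(1+\sigma^2)$ of a convex function of $t$.

Integrate against $\Phi''(\sigma)\,d\sigma$. By Taylor's formula the result differs from $\mathcal F(t)=t\int\Phi\rho\,dx$ by an affine function. So $\mathcal F$ lies within $M^CS^{5/6}$ of a convex function on $[S,4S]$.

By (6), $|\ddot{\mathcal F}|\le M^C/S$. Comparing forward difference quotients with step $S^{11/12}$ gives

$$
I_\Phi(t')\ge I_\Phi(S)-M^CS^{-1/12}\qquad(S\le t'\le2S).
$$

Summing over $S=t,2t,4t,\dots$ proves the lemma. ∎

### C. Proof of the theorem

By (4) and $\frac d{dt}\|xA\|\le\|A_x\|$, together with its analogue for $u$, we may take $M=h^{-3}$. Choose $T_1=h^{-12(3C_1+1)}$, so that the error in Lemma 8 is at most $h$ for $t\ge T_1$.

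Put $d=\theta v$, and take $v$ large enough that $d\ge2$. Fix a smooth $\gamma_1\ge0$, supported in $[-\frac12,\frac12]$ and positive on $[-\frac14,\frac14]$, with $\gamma_1''\le\frac12$. Then $\gamma_1'^2\le\gamma_1$. For $\big||\sigma|-v\big|\ge d$ define

$$
G_\sigma(\xi)=-d^2\gamma_1\big((\xi-\sigma)/d\big).
$$

On the support of $G_\sigma$ we have $\Delta=1$. Lemma 5 therefore gives $|I_{G_\sigma}(T_1)|\lesssim\eta\Lambda^3$, uniformly in $\sigma$. It also gives $\mathcal L_0(T_1)\le o(\eta)$ and $\|\Delta u(T_1)\|=o(1)$.

For fixed $h$, these bounds and (18) persist, with slightly worse constants, for all small $\kappa>0$ and all even inputs near (3). This follows from continuous dependence on $[0,T_1]$. From here on we work with such a solution of the full model. Statement (a) follows with $z_0=T_1/\lambda^2$.

Lemma 8 now gives, for all $t\ge T_1$,

$$
\mathcal L_G\le-\eta/4,\qquad\mathcal L_0\le\eta/4,\qquad\mathcal L_{G_\sigma}\lesssim\eta\Lambda^3 .
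$$

By (7) and the definition of $\mathcal L_0$, these inequalities imply in turn

$$
V\ge\eta/4,\qquad K\le2V,\qquad\int_{|\xi-\sigma|\le d/4}\rho\,dx\le\frac{C_2V}{d^2}+C\eta\Lambda^3. \tag{20}
$$

Here and below $C_2,C_3,C_4$ are absolute constants.

Partition the complement of the cones into intervals $\mathcal I_i$ whose $\xi$-length lies between $d/4$ and $d/2$. Let $n_i=\int_{\mathcal I_i}n$ and $P_i=\int_{\mathcal I_i}|A|^2$, so that $\sum n_i\le3$. Both $n_i$ and $P_i$ obey the last bound in (20). Since $n_i\le3$ and $\eta^2\Lambda^6=o(\eta)$,

$$
n_iP_i\le\big(C_3d^{-2}+o(1)\big)V .
$$

On each interval,

$$
\sup_{\mathcal I_i}|A|^2\le2\sqrt{P_i}\,\|DA\|_{L^2(\mathcal I_i)}+\frac{4P_i}{dt}.
$$

Multiplying by $n_i$ and summing gives

$$
\int_{\text{outside}}n|A|^2\le2\|DA\|\Big(3\sup_in_iP_i\Big)^{1/2}+\frac{12\|A\|^2}{dt}\le\Big(\frac{C_4}d+o(1)\Big)V,
$$

uniformly for $t\ge T_1$. We have $V\le2\int n|A|^2$. So the choice $v\ge4C_4/\theta^2$, made at the outset, proves (b).

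By evenness, each cone carries an overlap of at least $\eta/32$. That overlap is at most $\|u\|\|A\|$ times the supremum of $|u||A|$ on the cone. Hence each cone contains a point where $|u||A|$ exceeds a positive constant independent of $t$. The uniform $H^1$ bounds (4) then bound both $|u|$ and $|A|$ from below on an interval of fixed length. Returning to the original variables proves (c). ∎

## VI. Conclusions

The coupled atom–laser equations can turn two single-humped beams with flat phase into a symmetric pair of jets that stay localized at all later distances. This holds for any strength of the atomic repulsion and with the local-field denominators retained. It is stable under even perturbations of the input. The emission reported in [3] is thus an exact property of the model, and one with no counterpart for the scalar cubic equation [7].

The theorem does not cover the particular runs of [3], which use $\mu=1$ and a super-Gaussian laser. It requires a shaped laser profile and very large $\mu$, and the constants are not meant to be realistic. We have not shown that each jet converges to a stationary profile, nor fixed its atom number beyond $z_0$. These questions, and emission at $\mu=1$, are not settled here.

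## References

[1] M. Saffman, Phys. Rev. Lett. **81**, 65 (1998).

[2] F. Cattani, A. Kim, D. Anderson and M. Lisak, J. Phys. B **43**, 085301 (2010); F. Cattani, V. Geyko, A. Kim, D. Anderson and M. Lisak, Phys. Rev. A **81**, 043623 (2010).

[3] A. Kim, F. Cattani, D. Anderson and M. Lisak, arXiv:1008.3302; Phys. Rev. A **83**, 013608 (2011).

[4] F. Cattani, A. Kim, T. Hansson, D. Anderson and M. Lisak, EPL **94**, 53003 (2011).

[5] G. Henderson, G. Robb, G.-L. Oppo and A. Yao, arXiv:2203.11640.

[6] I. Ianni and S. Le Coz, arXiv:1204.3985.

[7] M. Klaus and J. K. Shaw, Phys. Rev. E **65**, 036607 (2002).

[8] Ł. Dobrek et al., Phys. Rev. A **60**, R3381 (1999).

[9] J. Ginibre and G. Velo, J. Funct. Anal. **32**, 33 (1979).

[10] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990); J. Dereziński, Ann. of Math. **138**, 427 (1993).

[11] J.-M. Lasry and P.-L. Lions, Israel J. Math. **55**, 257 (1986).

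[12] Y. Martel, F. Merle and T.-P. Tsai, Duke Math. J. **133**, 405 (2006).
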